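\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\field}{\mathsf{k}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Mob}{H^\downarrow}
\newcommand{\PH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\title{The Stable Content of M\"obius Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

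\begin{document}
\maketitle

\begin{abstract}
Persistent M\"obius homology refines the persistence diagram of a multiparameter module, and it was proposed as a route to bottleneck stability. We determine how much of it is stable. The main tool is a purity theorem, valid in any abelian category. After an arbitrarily small monotone change of parameters, the persistent M\"obius homology at each interval is concentrated in a single degree, and this degree is the same for all modules on a given grid. It follows that two modules of vector spaces can be separated by a continuous function of their persistent M\"obius homology if and only if their persistence diagrams differ. In particular, with two or more parameters, no metric on persistent M\"obius homology is stable.

We also treat Betti tables relative to any translation-invariant family of modules containing the free ones. A continuous function of such a table cannot separate two modules with the same signed barcode, once a common summand is added. A continuous function of the ordinary multigraded Betti table sees only the dimension at infinity.
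\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\cat$ be an abelian category and $M : \R^n \to \cat$ a module that changes only along a finite grid. Its persistence diagram $\partial M$ is a M\"obius inversion, which assigns to each interval $[a,b)$ an element of the Grothendieck group of $\cat$. Patel and Skraba~\cite{PS} lifted this element to a sequence of objects $\PH_d M[a,b)$, the \emph{persistent M\"obius homology} of $M$, satisfying
$$\partial M[a,b) = \sum_{d \geq 0} (-1)^d \big[ \PH_d M[a,b) \big].$$
For $n=1$ only degree zero occurs, so the diagram is positive. For $n \geq 2$ terms may cancel, and the homology is a strictly finer invariant than the diagram. Patel and Skraba identify negative values as the obstacle to bottleneck stability, and they suggest that the lift may lead around it. This raises a basic question: which part of persistent M\"obius homology survives a small perturbation of the module?

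Our first result (Theorem~\ref{thm:purity}) says that all the cancellation can be removed at once. For every grid and every $\eps>0$ we construct a change of parameters $M \mapsto M^\phi$ that moves each module on the grid by at most $\eps$ in the interleaving distance. We also construct a degree $d[a,b)$ for each interval, independent of $M$ and of $\cat$, such that
$$\PH_d M^\phi [a,b) = 0 \qquad \text{for all } d \neq d[a,b).$$
The diagram of $M^\phi$ is therefore positive up to a universal pattern of signs. Over a field, it determines the homology interval by interval.

Our second result (Theorem~\ref{thm:stable}) answers the question. Over a field, two modules can be separated by a continuous function of their persistent M\"obius homology exactly when their diagrams differ. The function may take values in any Hausdorff space, and it need not be additive or Lipschitz. So every stable pseudometric on persistent M\"obius homology, whether or not it is defined by matchings, is already a pseudometric on persistence diagrams.

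\paragraph{Previous Work}
Bottleneck stability for one parameter is due to Cohen-Steiner, Edelsbrunner, and Harer~\cite{CEH}. McCleary and Patel extended it to abelian categories using positivity~\cite{MP}. The diagram we use for several parameters is that of G\"ulen and McCleary~\cite{GM}. Over a field, its categorification is the Betti table relative to hook modules; see~\cite{CGRST} and~\cite[Appendix A]{BBS}.

Two kinds of positive results are known for $n \geq 2$. Oudot and Scoccola~\cite{OS} and Botnan, Oppermann, Oudot, and Scoccola~\cite{BOOS} prove stability for a signed bottleneck dissimilarity, which does not satisfy the triangle inequality. Asashiba and Patel~\cite{AP} obtain a stable metric by keeping the differentials of a whole resolution. Theorem~\ref{thm:stable} shows that some such concession is unavoidable.

There are also negative results. Oudot and Scoccola~\cite[Proposition 4]{OS} rule out nontrivial stable pseudometrics on ordinary Betti barcodes that are \emph{balanced}, a hypothesis that lets bars move between the positive and negative parts. Related obstructions for Euler characteristics and additive invariants appear in~\cite{Berkouk, BBS}. We assume no compatibility with signs or sums in Theorem~\ref{thm:stable}; the cancellation is forced by continuity. Our perturbations are in the spirit of the generic deformations of monomial ideals of Bayer, Peeva, and Sturmfels~\cite{BPS}, and of the theorem of Bauer and Scoccola that indecomposable modules are dense~\cite{BS}. What matters here is that one perturbation serves all modules on the grid.

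\paragraph{Application: Relative Betti Tables}
Replacing hooks by rectangles, spreads, or other families of modules gives many further homological invariants~\cite{AENY, BBH, CGRST}. In Section~\ref{sec:betti} we ask the same question of all of them. Theorem~\ref{thm:relative} shows that a continuous function of such a Betti table cannot separate two modules with the same alternating sum of Betti numbers, after an explicit common summand is added. For hooks and for free modules the summand is unnecessary. We do not know whether it can be dropped for every family.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section recalls M\"obius homology, expresses it through cubes, and sets up its persistent version over $\R^n$. Throughout, $\cat$ is a small abelian category, $[A]$ is the class of an object $A$ in its Grothendieck group, and $\Vect$ is the category of finite-dimensional vector spaces over a field $\field$.

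\subsection{M\"obius Homology}

Let $Q$ be a finite poset and $N : Q \to \cat$ a functor. The \emph{M\"obius chain complex} of $N$ at $c \in Q$ has, in degree $d$, one summand $N(c_0)$ for each chain $c_0 < \cdots < c_d = c$. Its boundary is the alternating sum of the maps that delete one of $c_0, \dots, c_{d-1}$. Its homology is the \emph{M\"obius homology} $\Mob_\ast N(c)$. By~\cite[\S 3.3]{PS}, the Euler characteristic is the M\"obius inversion of the dimension function:
\begin{equation}\label{eq:inversion}
\big[N(c)\big] = \sum_{c' \leq c} \ \sum_{d \geq 0} (-1)^d \big[\Mob_d N(c')\big].
\end{equation}

A \emph{cube} on a finite set $E$ is a functor $X$ from the subsets of $E$, ordered by reverse inclusion, to $\cat$. Its \emph{Koszul complex} $\Kos X$ has $\bigoplus_{|S|=d} X(S)$ in degree $d$, and its boundary is the usual signed sum of the maps $X(S) \to X(S \setminus i)$. The functor $\Kos$ is exact. Call $X$ \emph{constant in direction $i$} if all the maps $X(S \cup i) \to X(S)$ are isomorphisms. In that case $\Kos X$ is the cone of an isomorphism, so it is acyclic.

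If $\Sigma$ is a family of subsets of $E$ closed under taking subsets, let $C(\Sigma)$ be the complex of free abelian groups with a generator in degree $|S|$ for each $S \in \Sigma$ and the simplicial boundary. The cube that equals an object $A$ on $\Sigma$ and zero elsewhere has Koszul complex $A \otimes C(\Sigma)$.

\begin{prop}\label{prop:koszul}
Let $Q$ be a finite lattice, and let $c^i$, for $i \in E$, be the elements covered by $c$. Then $\Mob_\ast N(c)$ is the Koszul homology of the cube $S \mapsto N\big(\bigwedge_{i \in S} c^i\big)$, where the empty meet is $c$.
\end{prop}

Over a field this is the Koszul description of Betti numbers in~\cite{CGRST}. A proof for any $\cat$ is in Appendix~\ref{sec:appendix}.

\subsection{Constructible Modules}

Give $\R^n$ the product order. For $t \in \R$ we write $x+t$ for $x + (t,\dots,t)$, and for $S \subseteq [n] = \{1,\dots,n\}$ we write $e_S$ for the indicator vector of $S$. Given a nonempty finite set $G = \{g_1 < \cdots < g_m\} \subset \R$, let
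$$V := \{0,\dots,m\}^n, \qquad \fl{\,\cdot\,} : \R^n \to V, \qquad \fl{x}_i := \#\{k : g_k \leq x_i\}.$$

\begin{defn}
A functor $M : \R^n \to \cat$ is \textbf{$G$-constructible} if $M \cong M_0 \circ \fl{\,\cdot\,}$ for a functor $M_0 : V \to \cat$ that vanishes whenever some coordinate is $0$. A \textbf{module} is a functor that is $G$-constructible for some $G$.
\end{defn}

For $\cat = \Vect$ these are the finitely presented modules. We write $A^{\uparrow a}$ for the functor equal to $A$ on $\{x \geq a\}$ and zero elsewhere.

The translate $M[t]$ is given by $M[t](x) = M(x+t)$. For $t \geq 0$, the maps of $M$ define a \emph{shift morphism} $M \to M[t]$. An \emph{$\eps$-interleaving} is a pair of morphisms $M \to N[\eps]$ and $N \to M[\eps]$ whose two composites are the shift morphisms by $2\eps$. The \emph{interleaving distance} $d_I(M,N)$ is the infimum of such $\eps$. Continuity always refers to $d_I$.

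\subsection{Persistent M\"obius Homology}

Let $M$ be $G$-constructible. Choose a finite set $H \subset \R$ containing $G$ and a point below $g_1$. Let $P$ be the lattice $H^n \cup \{\infty\}$, where $\infty$ is a new maximum, and set $M(\infty) = 0$. The intervals $[a,b)$, with $a \leq b$ in $P$, form a sublattice $\Int P$ of $P \times P$. The \emph{kernel module} $K_M : \Int P \to \cat$ is given by $K_M[a,b) = \ker M(a \leq b)$.

\begin{defn}
For $a < b$ in $P$, the \textbf{persistent M\"obius homology} and the \textbf{persistence diagram} of $M$ are
$$\PH_d M[a,b) := \Mob_d K_M[a,b), \qquad \partial M[a,b) := \sum_{d \geq 0} (-1)^d \big[\PH_d M[a,b)\big].$$
\end{defn}

Here $a<b$ means $a \leq b$ and $a \neq b$. By~\cite[\S 5.1]{PS}, this agrees with the definition through the birth-death module of any free presentation.

Let us describe the cube of Proposition~\ref{prop:koszul}. If a coordinate of $a$ is $\min H$, the cube is zero. Otherwise, let $a_S$ be obtained from $a$ by lowering the coordinates in $S \subseteq [n]$ by one step of $H$. If $b \neq \infty$, let $D = \{j : a_j < b_j\}$ and define $b_T$ in the same way for $T \subseteq D$. If $b = \infty$, let $D$ be a one-point set, with $b_\emptyset = \infty$ and $b_D = \max H^n$. In both cases $D \neq \emptyset$. The intervals covered by $[a,b)$ are the $[a_{\{i\}}, b)$ and the $[a, b_{\{j\}})$. Hence $\PH_\ast M[a,b)$ is the Koszul homology of
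\begin{equation}\label{eq:cube}
(S,T) \longmapsto \ker M(a_S \leq b_T), \qquad S \subseteq [n],\ T \subseteq D.
\end{equation}
Note that $a_S \leq a \leq b_D \leq b_T$ for all $S$ and $T$.

If some coordinate of $a$ or $b$ lies outside $G$, this cube is constant in some direction and the homology vanishes. If not, the cube depends only on $M_0$, $a$, and $b$. Thus $\PH_\ast M$ and $\partial M$ do not depend on $H$. They are finitely supported functions on the pairs $a<b$ in $\R^n \cup \{\infty\}$.

The \emph{rank function} of $M$ is $\rk M(a,b) := [\im M(a \leq b)]$, for $a \leq b$ in $\R^n$. We recall that it carries the same information as the diagram.

\begin{lem}\label{lem:rank}
$\partial M = \partial N$ if and only if $\rk M = \rk N$.
\end{lem}
\begin{proof}
We have $[K_M[a,\infty)] = \rk M(a,a)$ and $[K_M[a,b)] = \rk M(a,a) - \rk M(a,b)$. So the rank function determines the Euler characteristic of~\eqref{eq:cube}. Conversely, Equation~\eqref{eq:inversion} gives
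$$\rk M(a,b) = \big[K_M[a,\infty)\big] - \big[K_M[a,b)\big] = \sum_{a' \leq a,\ b' \not\leq b} \partial M[a',b').$$
No diagonal interval occurs in the sum, because $a' \leq a \leq b$.
\end{proof}

The following example is adapted from~\cite[\S 5]{PS}.

\begin{ex}\label{ex:pair}
Let $n=2$ and $o = (0,0)$, and let $\field_{[0,1)^2}$ be the indicator module of the unit square. Put
$$M = \field_{[0,1)^2} \oplus \field^{\uparrow o}/\field^{\uparrow (1,1)}, \qquad
N = \field^{\uparrow o}/\field^{\uparrow (1,0)} \oplus \field^{\uparrow o}/\field^{\uparrow (0,1)}.$$
For $o \leq a \leq b$, both ranks equal the number of coordinates of $b$ less than $1$. So $\partial M = \partial N$. At the interval $[o,(1,1))$, both Koszul complexes have the form $\field \oplus \field \to \field^2$. The two lines have the same image for $M$ and different images for $N$. At this interval, therefore, $\PH_0 M \cong \PH_1 M \cong \field$ while $\PH_\ast N = 0$.
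\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Purity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The extra homology in Example~\ref{ex:pair} sits at a point where two incomparable cells of the grid touch. We replace $\fl{\,\cdot\,}$ by a nearby monotone map for which incomparable cells never touch. We then show that, on small cubes, this map has two partial cone points. Together they leave room for homology in only one degree.

Fix $G = \{g_1 < \cdots < g_m\}$ and $\eps > 0$, with $2\eps$ smaller than every gap $g_{k+1} - g_k$. Put
$$\delta := \frac{\eps}{nm}, \qquad \eta := \frac{\delta}{2n}.$$

\subsection{The Rounding Map}

For $v \in V$, consider the affine function
$$L_v(x) := \sum_{i=1}^n \sum_{k=1}^{v_i} (x_i - g_k) + \delta \sum_{i<j} v_i v_j ,$$
whose linear part is $\langle v, x\rangle$. Without the last term, the largest $v$ maximizing $L_v(x)$ would be $\fl{x}$. For $u, v \in V$, expanding gives
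\begin{equation}\label{eq:super}
L_{u \vee v} + L_{u \wedge v} - L_u - L_v
= \delta \sum_{i : u_i > v_i}\ \sum_{j : u_j < v_j} (u_i - v_i)(v_j - u_j).
\end{equation}
The right side is zero if $u$ and $v$ are comparable, and at least $\delta$ if they are not. In particular, for each $x$ the maximizers of $v \mapsto L_v(x)$ form a chain.

\begin{defn}
The \textbf{rounding map} $\psi : \R^n \to V$ sends $x$ to the largest maximizer of $v \mapsto L_v(x)$.
\end{defn}

\begin{ex}
Let $n=2$ and $G = \{0,1\}$. The four cells of $\fl{\,\cdot\,}$ labeled $11$, $12$, $21$, $22$ meet at the point $(1,1)$. We have
$$L_{21} - L_{11} = x_1 - 1 + \delta, \quad L_{12} - L_{11} = x_2 - 1 + \delta, \quad L_{22} - L_{11} = x_1 + x_2 - 2 + 3\delta.$$
So the cells of $\psi$ labeled $11$ and $22$ share the segment from $(1-2\delta, 1-\delta)$ to $(1-\delta,1-2\delta)$. This segment keeps the cells $12$ and $21$ apart.
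\end{ex}

\begin{lem}\label{lem:rounding}
The rounding map has the following properties.
\begin{enumerate}
\item[(i)] It is monotone.
\item[(ii)] $\fl{x} \leq \psi(x) \leq \fl{x+\eps}$ for all $x$.
\item[(iii)] On the region $x_i \geq g_m$, it does not depend on $x_i$.
\item[(iv)] For every $x$, the values $\psi(x - \eta e_S)$, for $S \subseteq [n]$, form a chain. Any two of them differ by at most $1$ in each coordinate.
\end{enumerate}
\end{lem}
\begin{proof}
(i) This is the standard argument of Topkis~\cite{Topkis}. Let $x \leq y$, $u = \psi(x)$, and $v = \psi(y)$. Then
$$L_{u \vee v}(y) - L_v(y) \ \geq\ L_u(y) - L_{u \wedge v}(y) \ \geq\ L_u(x) - L_{u \wedge v}(x) \ \geq\ 0.$$
The first inequality is~\eqref{eq:super}, and the second holds because $u - u\wedge v \geq 0$. So $u \vee v$ is a maximizer at $y$, which forces $u \leq v$.

(ii) If $v_i \geq 1$, then $L_v(x) - L_{v - e_i}(x) = x_i - g_{v_i} + \delta \sum_{j \neq i} v_j$, and the last term lies in $[0,\eps]$. Now let $v = \psi(x)$. If $v_i \geq 1$, then $L_v(x) \geq L_{v-e_i}(x)$ gives $g_{v_i} \leq x_i + \eps$. If $v_i < m$, then $L_{v+e_i}(x) < L_v(x)$ gives $x_i < g_{v_i+1}$.

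(iii) On this region $\psi(x)_i = m$ by (ii). So $\psi(x)$ is the largest maximizer among the $v$ with $v_i = m$. Differences between these $L_v$ do not involve $x_i$.

(iv) By (i) and (ii), all the values lie between $\fl{x - \eta}$ and $\fl{x+\eps}$. Since $\eta + \eps$ is smaller than every gap of $G$, the second claim follows. For the first, suppose that $u = \psi(y)$ and $v = \psi(z)$ are incomparable, where $y$ and $z$ are among the points $x - \eta e_S$. We have $L_{u \vee v}(y) \leq L_u(y)$ and $L_{u \wedge v}(z) \leq L_v(z)$. Since $v - u \wedge v \in \{0,1\}^n$, the latter gives $L_{u \wedge v}(y) \leq L_v(y) + n\eta$. So the left side of~\eqref{eq:super}, evaluated at $y$, is at most $n \eta < \delta$. This is a contradiction.
\end{proof}

\subsection{Two Cone Points}

Fix $x \in \R^n$ and a nonempty set $E \subseteq [n]$. For $S \subseteq E$, write $\psi_S := \psi(x - \eta e_S)$. By Lemma~\ref{lem:rounding}, these values form a chain $c_0 < \cdots < c_k$, with $c_0 = \psi_E$ and $c_k = \psi_\emptyset$.

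\begin{lem}\label{lem:cone}
There are $p, q \in E$ and an integer $d(x,E) \geq 0$ such that, for all $S \subseteq E$,
$$\psi_{S \cup q} = \psi_S \ \text{ if } |S| < d(x,E), \qquad \psi_{S \cup p} = \psi_S \ \text{ if } |S| > d(x,E).$$
\end{lem}
\begin{proof}
Each $c_j - c_0$ lies in $\{0,1\}^n$. Let $T_j$ be the intersection of its support with $E$, so that $\emptyset = T_0 \subseteq \cdots \subseteq T_k$. For constants $\gamma_j$ we have
$$\ell_j(S) := \frac{1}{\eta}\big(L_{c_j} - L_{c_0}\big)(x - \eta e_S) = \gamma_j - |S \cap T_j|,$$
and $\ell_0 = 0$. Moreover $\psi_S = c_j$, where $j$ is the largest index maximizing $\ell_j(S)$.

The inclusions $T_{j-1} \subseteq T_j$ are strict. Indeed, if $T_{j-1} = T_j$, then $\ell_j - \ell_{j-1}$ is constant. It is nonnegative because $c_j$ occurs as a value, and negative because $c_{j-1}$ does.

If $T_k \neq E$, take $p = q \in E \setminus T_k$ and $d(x,E) = 0$. Adding $p$ to $S$ changes none of the $\ell_j$.

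If $T_k = E$, then $k \geq 1$ and $\ell_k(S) = \gamma_k - |S|$. Here $\gamma_k \geq 0$, since $\psi_\emptyset = c_k$. Let $d(x,E)$ be the integer part of $\gamma_k$, and choose $q \in T_1$ and $p \in T_k \setminus T_{k-1}$.

Suppose $|S| < d(x,E)$. Then $\ell_k \geq \ell_0$ at both $S$ and $S \cup q$, so at both sets the largest maximizing index lies in $\{1,\dots,k\}$. Adding $q$ changes $\ell_1, \dots, \ell_k$ by the same amount. Hence $\psi_{S \cup q} = \psi_S$.

Suppose $|S| > d(x,E)$. Then $\ell_k < \ell_0$ at both $S$ and $S \cup p$, so at both sets the largest maximizing index lies in $\{0,\dots,k-1\}$. Adding $p$ changes none of $\ell_0,\dots,\ell_{k-1}$. Hence $\psi_{S \cup p} = \psi_S$.
\end{proof}

For $0 \leq r \leq k$, let $\Sigma_r := \{S \subseteq E : \psi_S \geq c_r\}$. Since $\psi$ is monotone, this family is closed under taking subsets.

\begin{lem}\label{lem:spheres}
For every $r$, the complex $C(\Sigma_r)$ is chain homotopy equivalent to a finitely generated free abelian group, possibly zero, placed in degree $d(x,E)$.
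\end{lem}
\begin{proof}
Take coefficients in any abelian group. For $i \in E$, let $h_i$ be the cone operator on $C(2^E)$. It sends $S$ to $\pm (S \cup i)$ if $i \notin S$ and to zero otherwise, and it satisfies $\partial h_i + h_i \partial = 1$. Let $z$ be a cycle of $C(\Sigma_r)$ of degree $d \neq d(x,E)$. Take $i = q$ if $d < d(x,E)$ and $i = p$ otherwise. By Lemma~\ref{lem:cone}, $h_i z$ lies in $C(\Sigma_r)$, and $z = \partial h_i z$.

So the homology vanishes outside degree $d(x,E)$ for all coefficients. By the universal coefficient theorem, the remaining integral homology group is free. A bounded complex of free abelian groups with free homology is homotopy equivalent to its homology.
\end{proof}

\subsection{Main Theorem}

Let $\hat x$ be obtained from $x \in \R^n$ by rounding each coordinate down to a multiple of $\eta$. Define
$$\phi(x) := \psi(\hat x), \qquad M^\phi := M_0 \circ \phi \quad \text{for a $G$-constructible module } M \cong M_0 \circ \fl{\,\cdot\,}.$$

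\begin{thm}[Purity]\label{thm:purity}
There is an integer $d[a,b)$ for each $a<b$ in $\R^n \cup \{\infty\}$, depending only on $G$, $\eps$, and the interval, with the following property. For every small abelian category $\cat$ and every $G$-constructible $M : \R^n \to \cat$, the functor $M^\phi$ is a module, $d_I(M, M^\phi) \leq \eps$, and
$$\PH_d M^\phi[a,b) = 0 \qquad \text{for all } d \neq d[a,b).$$
Consequently, for $d = d[a,b)$ we have $\big[\PH_d M^\phi[a,b)\big] = (-1)^d\, \partial M^\phi[a,b)$.
\end{thm}

The proof combines Lemma~\ref{lem:spheres} with the following form of one-parameter positivity; compare~\cite{Patel} and~\cite[\S 5.3]{PS}.

\begin{lem}\label{lem:flags}
Let $F_0 \subseteq \cdots \subseteq F_k$ and $R_0 \subseteq \cdots \subseteq R_l$ be subobjects of an object of $\cat$. The functor $B(i,j) = F_i \cap R_j$ on $\{0,\dots,k\} \times \{0,\dots,l\}$ has a finite filtration whose quotients have the form $A^{\uparrow (r,s)}$.
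\end{lem}
\begin{proof}
Put $F_{-1} = 0$ and filter $B$ by $B_r(i,j) = F_{\min(i,r)} \cap R_j$. The quotient $B_r/B_{r-1}$ is zero for $i < r$. For $i \geq r$ it equals
$$Y(j) := (F_r \cap R_j)/(F_{r-1} \cap R_j).$$
The $Y(j)$ form an increasing chain of subobjects of $F_r/F_{r-1}$. Put $Y(-1) = 0$ and filter $B_r/B_{r-1}$ by the subfunctors with values $Y(\min(j,s))$. The quotients are $\big(Y(s)/Y(s-1)\big)^{\uparrow (r,s)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:purity}]
By Lemma~\ref{lem:rounding}, $\phi$ is monotone and $\fl{x - \eps} \leq \phi(x) \leq \fl{x+\eps}$. Applying $M_0$ to these inequalities gives an $\eps$-interleaving between $M$ and $M^\phi$. They also show that $M^\phi(x) = 0$ if some $x_i < g_1 - \eps$. Together with Lemma~\ref{lem:rounding}~(iii), this shows that $M^\phi$ is $G'$-constructible for $G' = \eta\Z \cap [g_1 - 2\eps, g_m + \eps]$.

We may therefore assume that the coordinates of $a$ and $b$ lie in $G'$, since elsewhere the homology vanishes. We compute with $H = \eta\Z \cap [g_1 - 3\eps, g_m+\eps]$. Then $a_S = a - \eta e_S$, and $b_T = b - \eta e_T$ if $b \neq \infty$. With the conventions $\psi(\infty) = \infty$ and $M_0(\infty) = 0$, the cube~\eqref{eq:cube} is
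$$X(S,T) = \ker M_0\big(\psi(a_S) \leq \psi(b_T)\big).$$

The values $\psi(a_S)$ form a chain $c_0 < \cdots < c_k$, and the values $\psi(b_T)$ form a chain $c'_0 < \cdots < c'_l$. Since $a \leq b_D$, we have $c_k \leq c'_0$. Define
$$\Sigma_r = \{S : \psi(a_S) \geq c_r\}, \qquad \Sigma'_s = \{T : \psi(b_T) \geq c'_s\}.$$
By Lemma~\ref{lem:spheres}, each $C(\Sigma_r)$ is equivalent to a free abelian group in degree $d(a,[n])$. For $b \neq \infty$, each $C(\Sigma'_s)$ is equivalent to one in degree $d(b,D)$. The latter also holds for $b = \infty$ with $d(\infty,D) := 0$, because then $\Sigma'_0 = \{\emptyset, D\}$ and $\Sigma'_1 = \{\emptyset\}$. Set
$$d[a,b) := d(a,[n]) + d(b,D).$$
This does not involve $M$.

Now consider the following subobjects of $M_0(c_k)$:
$$F_i = \im M_0(c_i \leq c_k), \qquad R_j = \ker M_0(c_k \leq c'_j).$$
Let $X'$ be the cube with $X'(S,T) = F_i \cap R_j$, where $\psi(a_S) = c_i$ and $\psi(b_T) = c'_j$. The map $M_0(c_i \leq c_k)$ restricts to an epimorphism $X(S,T) \to X'(S,T)$ with kernel $\ker M_0(c_i \leq c_k)$. These kernels do not depend on $T$, and $D \neq \emptyset$, so they form a cube with acyclic Koszul complex. Hence $X$ and $X'$ have the same Koszul homology.

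By Lemma~\ref{lem:flags}, $\Kos X'$ has a finite filtration whose quotients have the form
$$A \otimes C(\Sigma_r) \otimes C(\Sigma'_s).$$
Each of these has homology only in degree $d[a,b)$. By the long exact sequence, so does $\Kos X'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section identifies the stable part of persistent M\"obius homology and draws two conclusions. We take $\cat = \Vect$. Write $\PH M \cong \PH N$ if $\PH_d M[a,b) \cong \PH_d N[a,b)$ for all $d$ and all $a<b$. By a \emph{continuous function of persistent M\"obius homology} we mean a continuous map $I$ from modules to a Hausdorff space such that $\PH M \cong \PH N$ implies $I(M) = I(N)$.

\begin{thm}\label{thm:stable}
For modules $M, N : \R^n \to \Vect$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\partial M = \partial N$.
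\item[(ii)] For every $\eps>0$ there are modules $M'$ and $N'$ with $d_I(M,M') \leq \eps$, $d_I(N,N') \leq \eps$, and $\PH M' \cong \PH N'$.
\item[(iii)] Every continuous function of persistent M\"obius homology takes the same value on $M$ and $N$.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii). Choose $G$ such that both modules are $G$-constructible, and shrink $\eps$ until $2\eps$ is below the gaps of $G$. By Lemma~\ref{lem:rank}, $\rk M = \rk N$. So $M_0(u \leq v)$ and $N_0(u \leq v)$ have the same rank for all $u \leq v$ in $V$. Therefore $\rk M^\phi = \rk N^\phi$, and so $\partial M^\phi = \partial N^\phi$. By Theorem~\ref{thm:purity}, at each interval the two homologies are concentrated in the same degree and have the same dimension. Take $M' = M^\phi$ and $N' = N^\phi$.

(ii)$\Rightarrow$(iii). We have $I(M') = I(N')$ for each $\eps$. As $\eps \to 0$, this common value converges to both $I(M)$ and $I(N)$. Limits in a Hausdorff space are unique.

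(iii)$\Rightarrow$(i). By Lemma~\ref{lem:rank}, the map $M \mapsto \rk M$ depends only on $\PH M$. It suffices to show that it is continuous for a Hausdorff topology on rank functions. We use the erosion distance~\cite{Patel, Puuska}. This extended pseudometric is the infimum of the $\eps \geq 0$ such that, for all $a \leq b$,
$$\rk M(a, b+2\eps) \leq \rk N(a+\eps, b+\eps) \quad \text{and} \quad \rk N(a, b+2\eps) \leq \rk M(a+\eps, b+\eps).$$
An $\eps$-interleaving gives these inequalities, so the erosion distance is at most $d_I$. If it is zero, the inequalities hold for arbitrarily small $\eps$. For fixed $a \leq b$ and small enough $\eps$, they read $\rk M(a,b) = \rk N(a,b)$ by constructibility. So the erosion distance separates rank functions.
\end{proof}

\begin{rmk}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold, with the same proof, for any $\cat$ if each object $\PH_d M[a,b)$ is recorded by its class in the Grothendieck group.
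\end{rmk}

\paragraph{Metrics}
Call an extended pseudometric $\rho$ on isomorphism classes of persistent M\"obius homologies \emph{stable} if $d_I(M_k,M) \to 0$ implies $\rho(\PH M_k, \PH M) \to 0$. This is much weaker than an inequality $\rho \leq C \, d_I$.

\begin{cor}\label{cor:metric}
If $\rho$ is stable, then $\rho(\PH M, \PH N)$ depends only on $\partial M$ and $\partial N$. For $n \geq 2$, no stable $\rho$ is a metric.
\end{cor}
\begin{proof}
Suppose $\partial M = \partial N$, and take $M'$ and $N'$ from Theorem~\ref{thm:stable}~(ii). Then
$$\rho(\PH M, \PH N) \leq \rho(\PH M, \PH M') + \rho(\PH N', \PH N) \longrightarrow 0.$$
The first claim follows by the triangle inequality. For $n=2$, the second follows from Example~\ref{ex:pair}. For $n>2$, extend those two modules to be constant in $x_3, \dots, x_n \geq 0$ and zero otherwise. The computation in the example is unchanged.
\end{proof}

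In particular, no bottleneck or Wasserstein metric that compares persistent M\"obius homology degree by degree can be stable, whatever cost it assigns to moving or deleting an interval.

\paragraph{Windows}
The information in Example~\ref{ex:pair} is unstable because M\"obius homology is taken at a single interval. It becomes stable if the cube is given a positive size.

A \emph{window} is a quadruple $w = (a^- \leq a^+ \leq b^- \leq b^+)$ in $\R^n$. Windows are ordered and translated entrywise. For $S, T \subseteq [n]$, let $a_S$ take its coordinates in $S$ from $a^-$ and the others from $a^+$, and define $b_T$ likewise. Let $W_d M(w)$ be the $d$-th Koszul homology of the cube $(S,T) \mapsto \ker M(a_S \leq b_T)$. Then $W_d M$ is a functor on the poset of windows. If $a_i<b_i$ for all $i$, its value at $(a-t,a,b-t,b)$ is $\PH_d M[a,b)$ for small $t>0$.

\begin{prop}
For all modules, $d_I(W_d M, W_d N) \leq d_I(M,N)$. For the modules of Example~\ref{ex:pair}, $d_I(W_0 M, W_0 N) \geq 1/4$.
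\end{prop}
\begin{proof}
The construction $W_d$ is functorial, commutes with translation, and takes shift morphisms to shift morphisms. So it preserves $\eps$-interleavings.

For the example, let $w = (o - 1,\ o+\frac14,\ o+\frac12,\ o+2)$. For $|t| \leq \frac14$, the cubes at $w+t$ are those of Example~\ref{ex:pair}, and the maps between them are isomorphisms. An $\eps$-interleaving with $\eps \leq \frac14$ would factor the isomorphism $W_0M(w - \eps) \to W_0 M(w+\eps)$ of one-dimensional spaces through $W_0 N(w) = 0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relative Betti Tables}\label{sec:betti}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We continue with $\cat = \Vect$. Let $\X$ be a family of indecomposable modules that is closed under isomorphism and under the translations $X \mapsto X[t]$, and that contains every $\field^{\uparrow a}$. Hooks, rectangles, and spreads are examples.

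We recall some relative homological algebra~\cite{AS, BBH}. An exact sequence is \emph{$\X$-exact} if it stays exact under $\Hom(X,-)$ for all $X \in \X$. An \emph{$\X$-resolution} of $M$ is an $\X$-exact sequence
$$0 \to P_l \to \cdots \to P_0 \to M \to 0$$
in which each $P_i$ is a finite direct sum of members of $\X$. It is \emph{minimal} if no component of a map $P_{i+1} \to P_i$ between indecomposable summands is an isomorphism. Let $\mathcal{M}_\X$ be the class of modules that have an $\X$-resolution. Each $M \in \mathcal{M}_\X$ has a minimal one, unique up to isomorphism, and the horseshoe lemma holds for $\X$-exact sequences.

\begin{defn}
The \textbf{Betti table} $\beta(M)$ records, for each $i$, the multiset $\beta_i(M)$ of indecomposable summands of $P_i$ in the minimal $\X$-resolution. The \textbf{signed barcode} of $M$ is the formal sum $\sum_i (-1)^i \beta_i(M)$.
\end{defn}

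Fix a \emph{continuous function of the Betti table}, that is, a continuous map $I$ from $\mathcal{M}_\X$ to a Hausdorff space such that $\beta(M) = \beta(N)$ implies $I(M) = I(N)$.

\begin{thm}\label{thm:relative}
Let $M, N \in \mathcal{M}_\X$ have the same signed barcode. Let $P_\bullet$ and $Q_\bullet$ be their minimal $\X$-resolutions, and let $Z = \bigoplus_{i \text{ odd}} (P_i \oplus Q_i)$. Then
$$I(M \oplus Z) = I(N \oplus Z).$$
\end{thm}

In particular, if $I(M \oplus Z) = I(N \oplus Z)$ always implies $I(M) = I(N)$, then $I$ depends only on the signed barcode. The proof rests on the fact that $I$ cannot detect extensions.

\begin{lem}\label{lem:split}
Let $0 \to A \to E \to B \to 0$ be $\X$-exact, with $A, B \in \mathcal{M}_\X$. Then for every $Y \in \mathcal{M}_\X$,
$$I(E \oplus Y) = I(A \oplus B \oplus Y).$$
\end{lem}
\begin{proof}
For $t>0$, push the sequence out along the shift morphism $A \to A[t]$ to get
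$$0 \to A[t] \to E_t \to B \to 0.$$
This sequence is $\X$-exact, because a map from $X \in \X$ to $B$ lifts to $E$ and hence to $E_t$.

Let $f : E \to E_t$ be the canonical map. The shift morphism $E \to E[t]$ and the inclusion $A[t] \to E[t]$ agree on $A$, so they induce $g : E_t \to E[t]$. By construction, $g \circ f$ is the shift morphism of $E$. Also $f[t] \circ g$ is the shift morphism of $E_t$, as one checks on $E$ and on $A[t]$. Composing $f$ with the shift morphism $E_t \to E_t[t]$ now gives a $t$-interleaving, so $d_I(E,E_t) \leq t$.

Let $P^A_\bullet$ and $P^B_\bullet$ be the minimal $\X$-resolutions. The horseshoe lemma gives an $\X$-resolution of $E_t$ with terms $P^A_i[t] \oplus P^B_i$. Its differential is triangular, with the two minimal differentials on the diagonal. A nonzero module is not isomorphic to a nontrivial translate of itself, since the minimum of $x_1 + \cdots + x_n$ on its support moves. Hence, for all but finitely many $t$, no indecomposable summand of $P^A_\bullet[t]$ is isomorphic to one of $P^B_\bullet$. For these $t$ the resolution is minimal, so
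$$\beta(E_t \oplus Y) = \beta(A[t] \oplus B \oplus Y).$$
Apply $I$ and let $t \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
Write $A \sim B$ if $I(A \oplus Y) = I(B \oplus Y)$ for all $Y \in \mathcal{M}_\X$. This is an equivalence relation compatible with direct sums. Cut $P_\bullet$ into $\X$-exact sequences $0 \to \Omega_{i+1} \to P_i \to \Omega_i \to 0$, with $\Omega_0 = M$. Each $\Omega_i$ lies in $\mathcal{M}_\X$, so Lemma~\ref{lem:split} gives $P_i \sim \Omega_i \oplus \Omega_{i+1}$. Summing over even $i$ and over odd $i$ gives
$$P_{\mathrm{even}} \sim \bigoplus_{i \geq 0} \Omega_i \sim M \oplus P_{\mathrm{odd}}.$$
Likewise $Q_{\mathrm{even}} \sim N \oplus Q_{\mathrm{odd}}$. Equality of the signed barcodes means that $P_{\mathrm{even}} \oplus Q_{\mathrm{odd}} \cong Q_{\mathrm{even}} \oplus P_{\mathrm{odd}}$. Therefore
$$M \oplus Z \sim P_{\mathrm{even}} \oplus Q_{\mathrm{odd}} \cong Q_{\mathrm{even}} \oplus P_{\mathrm{odd}} \sim N \oplus Z,$$
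and we take $Y = 0$.
\end{proof}

\paragraph{Ordinary Betti Tables}
Let $\X$ consist of the free modules $\field^{\uparrow a}$. Then every exact sequence is $\X$-exact, and every module lies in $\mathcal{M}_\X$. The table $\beta(M)$ is the usual multigraded Betti table. By Proposition~\ref{prop:koszul}, it records the dimensions of the M\"obius homology of $M$ itself. The \emph{dimension at infinity} of $M$ is $\dim M(x)$ for $x$ large in every coordinate.

\begin{cor}\label{cor:betti}
A continuous function of the multigraded Betti table depends only on the dimension at infinity.
\end{cor}
\begin{proof}
Let $M$ and $N$ be $G$-constructible with dimension $r$ at infinity, and put $F = \field^{\uparrow (g_m,\dots,g_m)}$. Given $\eps>0$, add points between $g_1$ and $g_m$ until all gaps are at most $\eps$. A composition series over the refined grid filters $M$ with quotients that are indicator modules of single cells. The top cell gives $F$ and occurs $r$ times. Every other cell that occurs has width at most $\eps$ in some coordinate, so the sum $S_\eps$ of the remaining quotients satisfies $d_I(S_\eps, 0) \leq \eps$. By Lemma~\ref{lem:split}, $I(M) = I(F^r \oplus S_\eps)$. Letting $\eps \to 0$ gives $I(M) = I(F^r)$. The same argument gives $I(N) = I(F^r)$.
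\end{proof}

Modules at finite interleaving distance have the same dimension at infinity, so Corollary~\ref{cor:betti} cannot be improved. The stable content of M\"obius homology is thus a single integer, and that of persistent M\"obius homology is the persistence diagram.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Proposition~\ref{prop:koszul}}\label{sec:appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Both chain complexes are exact functors of $N$, so both homologies are $\delta$-functors on the abelian category of functors $Q \to \cat$. They agree in degree zero. Indeed, each is the quotient of $N(c)$ by the images of the $N(c')$ with $c'<c$, because every such $c'$ lies below some $c^i$.

Every $N$ is a quotient of $\bigoplus_{p \in Q} N(p)^{\uparrow p}$. A homological $\delta$-functor that vanishes in positive degrees on a class of objects covering all others is determined by its degree zero part~\cite[\S 2.2]{Tohoku}. So it remains to check that both homologies vanish in positive degrees on $A^{\uparrow p}$.

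If $p \not\leq c$, both complexes are zero. If $p = c$, both consist of $A$ in degree zero. Suppose $p < c$. The M\"obius chain complex is $A$ tensored with the relative simplicial chain complex of the order complexes of $\{p \leq x \leq c\}$ and $\{p \leq x < c\}$. Both are cones with apex $p$, so this complex is contractible. The Koszul complex is $A \otimes C(2^{E'})$, where $E' = \{i : p \leq c^i\}$. Since $E'$ is nonempty, this complex is contractible too. \qed

\end{document}
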